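\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\B{\mathcal B}\def\E{\mathcal E}\def\ZZ{\mathcal Z}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\id{\mathrm{id}}\def\Hom{\mathrm{Hom}}\def\Ext{\mathrm{Ext}}\def\tr{\mathrm{tr}}
\def\Ass{\mathbf{Ass}}\def\Bal{\mathbf{Bal}}\def\G{\mathbf G}
\def\Gal{\mathrm{Gal}(\overline\Q/\Q)}

\begin{document}
\title{\textbf{Galois symmetries, Davydov-Yetter cohomology\\ and families of associators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that the associator of every non-semisimple modular tensor category in characteristic zero lies on an algebraic curve of associators, on the same category with the same tensor product, whose tangent is a non-zero Davydov-Yetter class. Hence a modular category is semisimple if and only if its third Davydov-Yetter cohomology vanishes. The curve comes from the action of $\Gal$ on $\ell$-adic braided categories, and it rescales the logarithm of the twist. For a class of categories containing the small quantum groups of all types, we show that every infinitesimal deformation of the associator integrates to an algebraic family, and we determine these families.
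\end{abstract}

\noindent\textit{Keywords:} Modular tensor categories, Davydov-Yetter cohomology, Ocneanu rigidity, Grothendieck-Teichm\"uller group, small quantum groups.

\section{Introduction}

Fix a linear abelian category and a tensor product functor on it. The solutions of the pentagon equation are then classified up to gauge equivalence, that is, up to natural automorphisms of the tensor product. The tangent space of this problem is the third Davydov-Yetter (DY) cohomology group \cite{CY,Da,Y}. For fusion categories in characteristic zero this group is zero, and there are finitely many solutions. This is Ocneanu rigidity \cite{ENO}.

Gainutdinov, Haferkamp and Schweigert \cite{GHS} identified DY cohomology with a comonad cohomology. One of their motivations was to find continuous families of non-semisimple structures, although in their examples, the bosonized exterior algebras, $H^3_{DY}$ turned out to be zero. Faitg, Gainutdinov and Schweigert \cite{FGS1} passed to relative Ext groups. With the help of a computer they found $\dim H^3_{DY}=3$ for the restricted quantum group of $\mathfrak{sl}_2$ at $q=\mathbf i$, and $\dim H^3_{DY}=1$ for $u_q(\mathfrak{sl}_2)$ at $q^3=1$. The theory has since been developed for braidings \cite{FGS2} and for module categories \cite{FGSW}. These works provide tools for computing tangent spaces. They leave open which categories have non-trivial deformations of the associator, and whether these extend to finite ones.

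Our main result, Theorem~\ref{thm:main}, answers the existence question for all modular tensor categories. Let $\B$ be modular and not semisimple, and let $N$ be the logarithm of the unipotent part of its twist $\theta$. We construct an algebraic curve of associators, braidings and twists $(a_x,c_x,\theta_x)$ on the fixed pair $(\B,\otimes)$, passing through the given structure, with
\begin{equation}\label{eq:intro}
\theta_x=\theta\,\exp\bigl(s(x)N\bigr)
\end{equation}
for a local coordinate $s$. Each gauge class of associators occurs only finitely often on the curve, and the tangent vector is a non-zero DY class. So Ocneanu rigidity, in the form considered by Davydov and Yetter, fails for \emph{every} non-semisimple modular category:
\begin{equation}
\B\ \text{is semisimple}\quad\Longleftrightarrow\quad H^3_{DY}(\B)=0 .
\end{equation}

We do not compute a cocycle and then remove obstructions. Instead we produce finite deformations first, by an arithmetic construction. Drinfeld \cite{Dr} observed that the Grothendieck-Teichm\"uller group transforms braided categories into braided categories without changing the tensor product. We apply this to an $\ell$-adic model of $\B$. An element of $\Gal$ replaces $\theta$ by $\theta^\lambda$, where $\lambda$ is the cyclotomic character. For a fusion category this gives finitely many twists. If $N\neq0$ it gives infinitely many, and the curve is extracted from the Zariski closure of the Galois orbit. This is done in Section~\ref{sec:flow}, for any ribbon finite tensor category.

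In Section~\ref{sec:modular} we show that for a modular category the associator really moves. A non-degenerate braiding cannot be deformed while the associator is fixed, and $N$ is non-zero unless $\B$ is semisimple. For the latter we adapt the congruence for Frobenius-Schur indicators behind Cauchy's theorem \cite{KSZ,NS}, and combine it with the degeneracy of the Cartan matrix \cite{Lo,EO}. For Hopf algebras, the relation between the order of the twist and semisimplicity was studied in \cite{EG}.

Section~\ref{sec:int} treats all deformations at once, under the assumption $\Ext^3_\B(I,I)=0$. Then the scheme of associators is smooth at the given point, so every class in $H^3_{DY}(\B)$ integrates. Moreover, all nearby associators are obtained from the given one by autoequivalences of the pair $(\B,\otimes)$ that need not be the identity on $\B$ (Theorem~\ref{thm:smooth}). Together with \eqref{eq:intro} this forces a $\Z$-grading on $\B$ which is compatible with the tensor product. Section~\ref{sec:ex} applies these results to small quantum groups.

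We stress one limitation. The members of our curve are inequivalent in the sense of DY theory, where the underlying functor of an equivalence is the identity. When $\Ext^3_\B(I,I)=0$, those near the base point are equivalent as abstract tensor categories. We do not decide whether this is so in general, and we do not prove a finiteness theorem for abstract equivalence classes.

\section{Associators and their deformations}

\subsection{Conventions}
The field $k$ is algebraically closed of characteristic zero. Finite tensor categories are as in \cite{EGNO}. In particular they are rigid and the unit $I$ is simple. They satisfy
\begin{equation}\label{eq:ext1}
\Ext^1(I,I)=0
\end{equation}
by \cite[Thm.~4.4.1]{EGNO}. For a braiding $c$ we write $c^2_{X,Y}=c_{Y,X}c_{X,Y}$. An object $X$ is \emph{transparent} if $c^2_{X,Y}=\id$ for all $Y$. The braiding is \emph{non-degenerate} if every transparent object is a direct sum of copies of $I$. By \cite{Sh1} this holds if and only if the canonical functor $\B\boxtimes\B^{\mathrm{rev}}\to\ZZ(\B)$ to the Drinfeld center is an equivalence. A \emph{modular} category is a ribbon finite tensor category with non-degenerate braiding.

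Let $\B$ be a ribbon finite tensor category. By Etingof's version of Vafa's theorem \cite{E}, there is an integer $m\geq1$ such that $\theta^m$ is unipotent. We put
\begin{equation}\label{eq:Nt}
N:=\tfrac1m\log\theta^m,\qquad
t_{X,Y}:=N_{X\otimes Y}-N_X\otimes\id-\id\otimes N_Y .
\end{equation}
Then $N=0$ if and only if $\theta$ has finite order. The three terms of $t$ commute, and the balancing relation
\begin{equation}\label{eq:bal}
c^2_{X,Y}=\theta_{X\otimes Y}\,(\theta_X\otimes\theta_Y)^{-1}
\end{equation}
shows that $c^2$ is the product of $\exp(t)$ and a commuting automorphism of finite order.

\begin{Lemma}\label{lem:der}
A natural endomorphism $\eta$ of $\id_\B$ with $\eta_{X\otimes Y}=\eta_X\otimes\id+\id\otimes\eta_Y$ is zero. In particular, $N\neq0$ implies $t\neq0$.
\end{Lemma}
\begin{proof}
The algebra of natural endomorphisms of $\id_\B$ is finite-dimensional. The eigenvalues of $\eta$ form a finite set which is closed under addition, so $\eta$ is nilpotent. If $\eta\ne0$, let $j\geq1$ be maximal with $\eta^j\neq0$, and choose $X$ with $\eta_X^j\neq0$. Then $\eta^{2j}_{X\otimes X}=\binom{2j}{j}\eta_X^j\otimes\eta_X^j\neq0$, a contradiction.
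\end{proof}

\subsection{The scheme of associators}
Write $\B=\Lambda\text{-mod}$ for a finite-dimensional algebra $\Lambda$. The tensor product is exact, so
\[
X\otimes Y=T\otimes_{\Lambda\otimes_k\Lambda}(X\otimes_kY)
\]
for a finite-dimensional $(\Lambda,\Lambda\otimes_k\Lambda)$-bimodule $T$. Likewise each bracketing $w$ of an iterated tensor product is given by a bimodule $T_w$, and natural transformations between such functors are bimodule maps. This description makes sense after any extension of scalars.

\begin{Definition}
Let $R$ be a commutative $k$-algebra.
\begin{itemize}
\item $\Ass(R)$ is the set of isomorphisms $a\colon(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$ over $R$ which satisfy the pentagon equation.
\item $\Bal(R)$ is the set of triples $(a,c,\theta)$ over $R$, where $a\in\Ass(R)$, $c$ is a braiding for $a$, and $\theta$ is an automorphism of the identity functor satisfying \eqref{eq:bal}.
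\item The \emph{gauge group} is the group of natural automorphisms $J$ of $\otimes$. It acts on $\Ass$ and $\Bal$ by transport of structure along the functor $(\id,J)$.
\end{itemize}
\end{Definition}

Both $\Ass$ and $\Bal$ are affine schemes of finite type. We do not record unit constraints. Tensoring with $I$ is an equivalence, so they exist for every associator \cite[Sec.~2.1--2.2]{EGNO}.

Linearizing the pentagon equation gives the DY cocycle condition, and linearizing the gauge action gives the coboundaries \cite{CY,Da,Y}. For the associator $a$ of $\B$ we therefore have
\begin{equation}\label{eq:H3}
H^3_{DY}(\B)=T_a\Ass\,\big/\,T_a(\text{gauge orbit of }a).
\end{equation}
By naturality, both factors on the right of \eqref{eq:bal} commute with every $J$. Hence \emph{the gauge action on $\Bal$ changes neither $\theta$ nor $c^2$}.

\begin{Lemma}\label{lem:rigid}
The associators for which $(\B,\otimes)$ has duals on a given side form an open subset of $\Ass(k)$.
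\end{Lemma}
\begin{proof}
The internal Hom, defined by $\Hom(Z,[X,Y])=\Hom(Z\otimes X,Y)$, depends only on $\otimes$. It is exact in $X$ and $Y$, because the given associator is rigid. An associator $a'$ defines a natural map $Y\otimes[X,I]\to[X,Y]$, and duals exist for $a'$ if and only if this map is always invertible. Changing the unit constraint only composes the map with an automorphism, so we may use a fixed one. Then the map depends regularly on $a'$. By exactness it suffices to test invertibility for simple $X$ and $Y$, which is an open condition. The other side is symmetric.
\end{proof}

\subsection{The Galois action}
Suppose that $\Lambda$ and $T$ are defined over $\Z_\ell$, with $\Lambda$ and the $T_w$ in at most four variables free of finite rank. Let $O$ be $\Z_\ell$ or $\Z_\ell[[s]]$, and define $\Bal(O)$ as above. The automorphism groups of the bimodules $O\otimes T_w$ are profinite. Hence, for a point of $\Bal(O)$, the pure braid group actions on them extend to the profinite completions.

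Each $\sigma\in\Gal$ determines an element $(\lambda,f)$ of the profinite Grothendieck-Teichm\"uller group \cite[Sec.~4]{Dr}, \cite{Ih}. Here $\lambda\in\widehat\Z^\times$ is the cyclotomic character of $\sigma$, and $f$ lies in the free profinite group on two generators. We use the following result from these papers.

\begin{Proposition}[Drinfeld, Ihara]\label{prop:GT}
The formulas
\begin{equation}\label{eq:GT}
a^\sigma=a\circ f\bigl(c^2\otimes\id,\ a^{-1}(\id\otimes c^2)a\bigr),\qquad
c^\sigma=c\circ(c^2)^{(\lambda-1)/2},\qquad \theta^\sigma=\theta^\lambda
\end{equation}
define an action of $\Gal$ on $\Bal(O)$. It commutes with the specialization $s\mapsto0$.
\end{Proposition}

Indeed, the defining relations of the Grothendieck-Teichm\"uller group are the pentagon and hexagon equations for $(a^\sigma,c^\sigma)$, read in the profinite pure braid groups. Its multiplication is the composition of the substitutions \eqref{eq:GT}. The relation \eqref{eq:bal} is preserved because $(c^\sigma)^2=(c^2)^\lambda$.

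\section{Rescaling the twist}\label{sec:flow}

\begin{Theorem}\label{thm:flow}
Let $\B$ be a ribbon finite tensor category, with structure $b=(a,c,\theta)\in\Bal(k)$. There are a smooth connected curve $\Gamma$, a point $x_0\in\Gamma$, an \'etale map $s\colon\Gamma\to\mathbb A^1$ with $s(x_0)=0$, and a morphism
\[
\Gamma\to\Bal,\qquad x\mapsto(a_x,c_x,\theta_x),
\]
which sends $x_0$ to $b$ and satisfies
\begin{equation}\label{eq:flow}
\theta_x=\theta\exp\bigl(s(x)N\bigr),\qquad c_x^2=c^2\exp\bigl(s(x)\,t\bigr).
\end{equation}
\end{Theorem}

The second equation in \eqref{eq:flow} follows from the first by \eqref{eq:bal}. So let
\[
W\subset\Bal\times\mathbb A^1
\]
be the closed subscheme of all $\bigl((a',c',\theta'),s\bigr)$ with $\theta'=\theta\exp(sN)$. We have to find an \'etale local section of $s\colon W\to\mathbb A^1$ through $(b,0)$.

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
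\emph{Step 1: an $\ell$-adic model.} Choose a finitely generated subring $S\subset k$ over which $\Lambda$, $T$, $a^{\pm1}$, $c^{\pm1}$ and $\theta^{\pm1}$ are defined and satisfy their equations. After inverting one element we may assume that $\Lambda$ and the $T_w$ in at most four variables are free over $S$. The scheme $W$ is defined over the fraction field $k_0$ of $S$. By Cassels' theorem \cite{Ca}, $S$ embeds in $\Z_\ell$ for some prime $\ell$. We can thus regard $b$ as a point of $\Bal(\Z_\ell)$.

\emph{Step 2: the Galois orbit.} Let $U\subset\Gal$ be the open subgroup on which $\lambda\equiv1\bmod m$. Write $\lambda_\ell\in\Z_\ell^\times$ for the $\ell$-adic component of $\lambda$. For integers $n\equiv1\bmod m$ we have $\theta^n=\theta\exp((n-1)N)$. By continuity,
\begin{equation}\label{eq:lambda}
\theta^\lambda=\theta\exp\bigl((\lambda_\ell-1)N\bigr)\qquad(\sigma\in U).
\end{equation}
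Hence $y_\sigma:=(b^\sigma,\lambda_\ell-1)$ lies in $W(\Q_\ell)$. Let $Y\subset W_{\Q_\ell}$ be the reduced Zariski closure of these points.

The function $s$ takes infinitely many values on them, so it is non-constant on some irreducible component of $Y$. By generic smoothness, $s\colon Y\to\mathbb A^1$ is smooth on a non-empty open subset of $Y$. This subset contains one of the points $y_\sigma$, since they are dense. Fix such a $\sigma$.

\emph{Step 3: an arc through $b$.} The $\ell$-adic implicit function theorem gives an analytic section of $s$ through $y_\sigma$. In bases over $\Z_\ell$, its entries are power series in $s-(\lambda_\ell-1)$ with integral constant terms and positive radius of convergence. Substitute $\ell^rs$ for this variable, with $r$ large. Then all coefficients are integral, and we obtain a point $\beta\in\Bal(\Z_\ell[[s]])$ with $\beta(0)=b^\sigma$ whose twist is
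\[
\theta^\lambda\exp(\ell^rsN).
\]
Now apply $\sigma^{-1}$ to $\beta$. By Proposition~\ref{prop:GT}, the result specializes to $b$ at $s=0$. Its twist is
\[
\bigl(\theta^\lambda\exp(\ell^rsN)\bigr)^{\lambda^{-1}}=\theta\exp\bigl(\lambda_\ell^{-1}\ell^rsN\bigr).
\]
After a linear change of the variable $s$, this is a formal section of $W\to\mathbb A^1$ through $(b,0)$, with coefficients in $\Q_\ell$.

\emph{Step 4: algebraization.} By Artin approximation \cite{Ar}, there is a section through $(b,0)$ over an \'etale neighbourhood of $0\in\mathbb A^1_{\Q_\ell}$. The neighbourhood, its marked point and the section are defined over a finitely generated $k_0$-algebra. Specializing at a general closed point of its spectrum gives the same data over $\overline{k_0}\subset k$. We take for $\Gamma$ the connected component of the marked point.
\end{proof}

\begin{Remark}
The Galois action is used twice. It first produces enough points of $W$ to make $s$ dominant. It then carries an arc at a general point of the orbit back to $b$. The second use is what gives a non-zero derivative at $b$ itself, where $\Bal$ might be singular.
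\end{Remark}

\section{Modular categories}\label{sec:modular}

\begin{Theorem}\label{thm:main}
Let $\B$ be a modular category which is not semisimple. After shrinking $\Gamma$ around $x_0$, the family of Theorem~\ref{thm:flow} has the following properties.
\begin{enumerate}
\item Each $(\B,\otimes,a_x,c_x)$ is a finite tensor category with non-degenerate braiding.
\item The derivative of $a_x$ at $x_0$ is a non-zero class in $H^3_{DY}(\B)$.
\item Each gauge class of associators contains $a_x$ for only finitely many $x\in\Gamma$.
\end{enumerate}
\end{Theorem}

Before giving the proof we record the consequence for Ocneanu rigidity.

\begin{Cor}\label{cor:main}
For a modular category $\B$ the following are equivalent:
\begin{enumerate}
\item $\B$ is semisimple;
\item $H^3_{DY}(\B)=0$;
\item the rigid associators on $(\B,\otimes)$ form finitely many gauge classes.
\end{enumerate}
\end{Cor}
\begin{proof}
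If $\B$ is semisimple, then $H^3_{DY}$ vanishes for every rigid associator \cite{ENO,GHS}. By \eqref{eq:H3} the gauge orbits of these associators are open in $\Ass$, so there are finitely many. If $\B$ is not semisimple, Theorem~\ref{thm:main} contradicts both (2) and (3).
\end{proof}

The center of a spherical finite tensor category $\mathcal C$ is modular \cite{Sh2}, and it is semisimple exactly when $\mathcal C$ is. So such a $\mathcal C$ is semisimple if and only if $H^3_{DY}(\ZZ(\mathcal C))=0$.

The proof of Theorem~\ref{thm:main} rests on two propositions.

\subsection{Non-degenerate braidings do not deform}

\begin{Proposition}\label{prop:br}
Let $\B$ be a finite tensor category with a fixed associator. A non-degenerate braiding on $\B$ has no non-zero first order deformation. In particular, $\B$ has only finitely many non-degenerate braidings.
\end{Proposition}
\begin{proof}
Let $c$ be non-degenerate. Under $\ZZ(\B)\simeq\B\boxtimes\B^{\mathrm{rev}}$, the objects $(X,c_{X,-})$ form the subcategory $\B\boxtimes I$. This subcategory is closed under extensions. Indeed, an extension is a $\Lambda\otimes_k\Lambda$-module whose restriction to the second factor has only composition factors $I$, and this restriction is semisimple by \eqref{eq:ext1}.

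Let $c+\varepsilon c'$ be a braiding over $k[\varepsilon]/\varepsilon^2$. It defines a half-braiding on $X\oplus\varepsilon X$. The resulting object of $\ZZ(\B)$ is an extension of $(X,c_{X,-})$ by itself, so it is isomorphic to some $(X',c_{X',-})$. By naturality of $c$, its half-braiding is then $c_{X\oplus\varepsilon X,-}$. This says that $c'_{X,-}=0$.

So the non-degenerate braidings are isolated points of the scheme of braidings, which is of finite type.
\end{proof}

\subsection{The twist has infinite order}

We need three facts about a modular category $\B$, all from \cite[Sec.~2--4]{DGGPR}, which builds on \cite{Ly}.
\begin{enumerate}
\item[(a)] $\B$ is unimodular: the projective cover $P_I$ of $I$ has socle $I$. There is a modified trace $\mathsf t$ on projective objects, and the pairings $\Hom(X,P)\times\Hom(P,X)\to k$ which it defines are non-degenerate.
\item[(b)] There is an isotopy invariant $F'$ of framed oriented links with one blue component, coloured by a projective object, and one red component. To compute it, one cuts the red component, colours it by a variable object and evaluates the diagram. One then composes the resulting map out of the coend with the integral, and closes the blue component with $\mathsf t$.
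\item[(c)] A red meridian with framing zero acts as a non-zero natural endomorphism $z$ of $\id_\B$. Each $z_X$ factors through a direct sum of copies of $I$.
\end{enumerate}
By (c), $z$ vanishes on all indecomposable projectives except $P_I$, where it is a non-zero map from the top onto the socle. By (a), $\zeta:=\mathsf t_{P_I}(z)$ is non-zero. Decomposing a projective object $Q$ into indecomposables, we find
\begin{equation}\label{eq:trace}
\mathsf t_Q(g\circ z_Q)=\zeta\,\tr\bigl(g\,|\,\Hom(I,Q)\bigr)\qquad\text{for all } g\colon Q\to Q .
\end{equation}

\begin{Lemma}\label{lem:cong}
Let $\B$ be modular with $\theta^m=\id$. For every projective $P$ and every prime $p\equiv1\bmod m$,
\[
\dim\Hom(I,P^{\otimes p})\equiv\dim\Hom(I,P)\pmod p .
\]
\end{Lemma}
\begin{proof}
Let $\rho_n$ be the automorphism of $P^{\otimes n}$ given by the braid $\sigma_1\cdots\sigma_{n-1}$ followed by $\theta_P$ on one factor. Then $\rho_n^n=\theta_{P^{\otimes n}}$, which acts trivially on $\Hom(I,P^{\otimes n})$. Let $\nu_n$ be the trace of $\rho_n$ on this space.

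By \eqref{eq:trace}, $\zeta\nu_n$ is the value of $F'$ on the blue closure of $\rho_n$ together with its red braid axis. The blue curve is an $(n,1)$ curve on the boundary of a solid torus. Seen from the complementary solid torus, whose core is the axis, it runs once along the core and winds $n$ times around it. So the link is the closure of the two-strand braid $\sigma_1^{2n}$, with blue framing $n$ and red framing $0$.

In this presentation, $n$ enters the evaluation (b) only through $(c^2)^n$ and $\theta_P^n$. Both are periodic with period $m$, by \eqref{eq:bal}. Therefore
\[
\nu_p=\nu_1=\dim\Hom(I,P).
\]
On the other hand, $\nu_p$ is a sum of $\dim\Hom(I,P^{\otimes p})$ roots of unity of order dividing $p$. If $\xi$ is a primitive $p$-th root of unity, the difference of the two dimensions thus lies in $(1-\xi)\Z[\xi]\cap\Z=p\Z$.
\end{proof}

\begin{Proposition}\label{prop:N}
If $\B$ is modular and not semisimple, then $N\neq0$.
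\end{Proposition}
\begin{proof}
Let $K$ be the split Grothendieck group of projective objects. It is a commutative ring, possibly without unit, and a module over the Grothendieck ring $\mathrm{Gr}(\B)$. The Cartan map $\kappa\colon K\to\mathrm{Gr}(\B)$ is a module map, and $yy'=\kappa(y)\cdot y'$.

Define $h\colon K\to\Z$ by $h([P])=\dim\Hom(I,P)$. We have $h([X]\cdot[P])=\dim\Hom(X^\vee,P)$, and each simple object is the socle of exactly one indecomposable projective. So $(X,y)\mapsto h([X]\cdot y)$ is a perfect pairing of $\mathrm{Gr}(\B)$ with $K$.

Every projective $P$ has categorical dimension zero. Otherwise $I$ would be a direct summand of $P\otimes P^\vee$, hence projective, and $\B$ would be semisimple. So $\kappa\otimes k$ is not surjective. Since the two groups have the same rank, there is an element $y_0\neq0$ in $\ker\kappa$.

Suppose that $N=0$, so that $\theta^m=\id$. Every element of $K$ is congruent modulo $p$ to the class of a projective object. Hence Lemma~\ref{lem:cong} gives
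\[
h(y^p)\equiv h(y)\pmod p\qquad\text{for all } y\in K \text{ and all primes } p\equiv1\bmod m .
\]
For $y=[X]\cdot y_0$ we have $\kappa(y)=0$, so $y^2=0$. Thus $h(y)$ is divisible by infinitely many primes, and is zero. As $X$ was arbitrary, $y_0=0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:N} and Lemma~\ref{lem:der} we have $t\neq0$.

(1) Remove from $\Gamma$ the points where $s=-1$, and use Lemma~\ref{lem:rigid} to remove those where $a_x$ is not rigid. Write $c^2=u\exp(t)$, where $u$ has finite order and commutes with $t$. Then
\[
c_x^2=u\exp\bigl((1+s(x))\,t\bigr).
\]
This is the identity on $X\otimes Y$ if and only if $u_{X,Y}=\id$ and $t_{X,Y}=0$. So $c_x$ and $c$ have the same transparent objects, and $c_x$ is non-degenerate.

(2) Since $s$ is \'etale, the family restricts to a point of $\Bal(k[\varepsilon]/\varepsilon^2)$ with double braiding $c^2(1+\varepsilon t)$. Suppose that its class in $H^3_{DY}(\B)$ is zero. By \eqref{eq:H3}, a gauge transformation congruent to the identity modulo $\varepsilon$ makes the associator equal to $a$. By Proposition~\ref{prop:br} the transformed braiding is then $c$. But gauge transformations preserve the double braiding, so $t=0$, a contradiction.

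(3) Fix $x\in\Gamma$. If $a_y$ is gauge equivalent to $a_x$, then transporting $c_y$ gives a non-degenerate braiding for $a_x$ whose double braiding is $c^2\exp(s(y)t)$. By (1) and Proposition~\ref{prop:br} there are finitely many such braidings. Since $t$ is nilpotent and non-zero, this leaves finitely many values of $s(y)$. The fibres of $s$ are finite, which completes the proof.\qed

\begin{Remark}
Non-degeneracy cannot be omitted. The module categories of the bosonized exterior algebras are symmetric and not semisimple, but they have $H^3_{DY}=0$ \cite{GHS}.
\end{Remark}

\section{Integrating all infinitesimal deformations}\label{sec:int}

We now enlarge the gauge group. Let $\G$ be the linear algebraic group of pairs $(\varphi,\psi)\in\mathrm{Aut}(\Lambda)\times GL(T)$ such that
\[
\psi(xvy)=\varphi(x)\,\psi(v)\,(\varphi\otimes\varphi)(y)\qquad(x\in\Lambda,\ v\in T,\ y\in\Lambda\otimes_k\Lambda).
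\]
Such a pair is an autoequivalence of the abelian category $\B$, together with an isomorphism expressing its compatibility with $\otimes$. The group $\G$ acts on $\Ass$ and $\Bal$ by transport of structure. The gauge group is the subgroup where $\varphi=\id$. A twist, viewed as a central element of $\Lambda$, is transported by $\varphi$.

\begin{Theorem}\label{thm:smooth}
Let $\B$ be a braided finite tensor category with $\Ext^3_{\ZZ(\B)}(I,I)=0$. Then $\Ass$ is smooth at $a$, and the orbit $\G\cdot a$ is open. In particular, every class in $H^3_{DY}(\B)$ is tangent to an algebraic curve of associators.
\end{Theorem}

For modular $\B$ the hypothesis is equivalent to $\Ext^3_\B(I,I)=0$. This follows from $\ZZ(\B)\simeq\B\boxtimes\B^{\mathrm{rev}}$, the K\"unneth formula and \eqref{eq:ext1}.

The idea of the proof is to deform $\B$ as a bimodule category over its old and its new tensor structure. This is Gerstenhaber's obstruction theory \cite{Ge}, applied to an algebra inside a tensor category. Deformations of module categories with a fixed underlying action are studied in \cite{FGSW}. Here the action must be allowed to vary.

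\begin{proof}
It suffices to show that $\mathrm{Lie}\,\G\to T_a\Ass$ is surjective. Then the orbit has dimension $\dim T_a\Ass$, and both assertions follow. So let $R=k[\varepsilon]/\varepsilon^2$, and let $a_\varepsilon\in\Ass(R)$ reduce to $a$. Denote by $\B_R$ and $\B'_R$ the category of finitely generated $R\otimes_k\Lambda$-modules, with the associators $a$ and $a_\varepsilon$ respectively.

\emph{Step 1: an algebra.} Let $\E$ be the Deligne product of $\B$ with its monoidal opposite. It acts on $\B$ by left and right multiplication. Take a projective generator $P$ of $\B$ and let $E\in\E$ be its internal endomorphism algebra. By \cite[Sec.~7.10--7.13]{EGNO}, right $E$-modules in $\E$ form a module category equivalent to $\B$, and $E$-bimodules form a category equivalent to $\ZZ(\B)$, with $E$ corresponding to $I$. If $M$ is the right module corresponding to $I\in\B$, then $M\otimes_E-$ corresponds to the forgetful functor.

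The functor $\Hom_\E(-,E)=\Hom_\B(-\triangleright P,P)$ is exact. So $E$ is injective in $\E$, and hence projective. Every $E$-module $V$ is a summand of $V\otimes E$ in $\E$, so it is projective there too. Thus short exact sequences of modules or bimodules split in $\E$, and the bar resolutions are projective resolutions. The Hochschild complexes therefore give
\begin{equation}\label{eq:hoch}
\begin{aligned}
H^n\bigl(\Hom_\E(E^{\otimes\bullet},E)\bigr)&=\Ext^n_{\ZZ(\B)}(I,I),\\
H^n\bigl(\Hom_\E(M\otimes E^{\otimes\bullet},M)\bigr)&=\Ext^n_{\B}(I,I).
\end{aligned}
\end{equation}

\emph{Step 2: lifting $E$ and $M$.} Let $\E_R$ be the extension of $\E$ to $R$, with $a$ in the first factor and $a_\varepsilon$ in the second. The multiplication $\mu$ of $E$ is associative in $\E_R$ modulo $\varepsilon$. By the pentagon equation, its defect is $\varepsilon$ times a Hochschild $3$-cocycle. This cocycle is a coboundary, by \eqref{eq:hoch} and the hypothesis. So $\mu+\varepsilon\mu'$ is associative for a suitable $\mu'$.

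The defect of the action on $M$ is now $\varepsilon$ times a $2$-cocycle of the second complex in \eqref{eq:hoch}. Adding a $2$-cocycle to $\mu'$ changes its class, up to sign, by the image of that cocycle under
\[
\Ext^2_{\ZZ(\B)}(I,I)\to\Ext^2_\B(I,I).
\]
This map is surjective, because the braiding gives an exact section of the forgetful functor. We can therefore choose $\mu'$ so that the action on $M$ lifts as well.

The lifted algebra $E_R$ has a unit. Indeed, if $e$ lifts the unit of $E$, then left multiplication by $e$ is an automorphism $L$ of the right module $E_R$, and $L^{-1}e$ is a left unit. A right unit is found in the same way, and the two agree. The unit acts on the lifted module $M_R$ by an idempotent congruent to the identity, hence by the identity.

\emph{Step 3: the equivalence.} The right $E_R$-modules in $\E_R$ form a $(\B_R,\B'_R)$-bimodule category $\mathcal M$. As an abelian category, $\mathcal M$ is the category of finitely generated modules over an $R$-algebra which is free of finite rank. Consider the right exact functors
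\[
\B_R\to\mathcal M,\quad X\mapsto X\triangleright M_R,\qquad\qquad
\B'_R\to\mathcal M,\quad Y\mapsto M_R\triangleleft Y .
\]
Both reduce modulo $\varepsilon$ to the identity of $\B$. Each sends $R\otimes_k\Lambda$ to an $R$-free module whose reduction is a projective generator. That module is then a projective generator, and the induced map of endomorphism algebras is bijective by Nakayama's lemma. So both functors are equivalences.

The first identifies $\mathcal M$ with the regular $\B_R$-module category. The right action then gives a monoidal functor $F\colon\B'_R\to\B_R$ with $F(Y)\triangleright M_R\cong M_R\triangleleft Y$. It is an equivalence, and it reduces to the identity modulo $\varepsilon$. The invertible bimodule defining $F$ deforms $\Lambda$, so it is the regular bimodule twisted by an automorphism $\varphi\equiv\id$. The monoidal structure of $F$ provides $\psi\equiv\id$. Thus $(\varphi,\psi)$ is an element of $\mathrm{Lie}\,\G$ relating $a_\varepsilon$ and $a$.
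\end{proof}

Applied to the class of Theorem~\ref{thm:main}, this produces a symmetry of $\B$.

\begin{Cor}\label{cor:grading}
Let $\B$ be modular and not semisimple, with $\Ext^3_\B(I,I)=0$. Then $\Lambda$ has a $\Z$-grading, and $T$ has a compatible bimodule grading, such that $N\in\Lambda$ is homogeneous of positive degree.
\end{Cor}
\begin{proof}
Let $b_\varepsilon$ be the first order part of the family in Theorem~\ref{thm:flow}. By Theorem~\ref{thm:smooth} there is $g\in\mathrm{Lie}\,\G$ such that $g\cdot b$ and $b_\varepsilon$ have the same associator. Moving both by $g^{-1}$ and applying Proposition~\ref{prop:br}, we see that they have the same braiding. By \eqref{eq:bal} and Lemma~\ref{lem:der}, they also have the same twist.

So the derivation $D$ of $\Lambda$ given by $g$ satisfies $D(\theta)=\theta N$. From $\theta^m=\exp(mN)$ we get $D(N)=N$. Since $N\neq0$, the stabilizer of the line $kN$ in $\G$ acts on it by a character with non-zero differential. Such a character is non-trivial on a maximal torus. Hence there is a homomorphism $\mathbb G_m\to\G$ under which $N$ has positive weight, and this is the required grading.
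\end{proof}

\section{Example: factorizable Hopf algebras and small quantum groups}\label{sec:ex}

Let $H$ be a finite-dimensional factorizable ribbon Hopf algebra. An associator on $H$-mod is an invertible element $\Phi\in H^{\otimes3}$ which commutes with the iterated coproduct and satisfies the pentagon equation. Gauge transformations are invertible elements of $H^{\otimes2}$ which commute with $\Delta(H)$. If $H$ is not semisimple, Theorem~\ref{thm:main} gives a curve of quasi-triangular quasi-Hopf structures $(\Phi_x,R_x)$ on $H$, with the given product and coproduct and with $\Phi_{x_0}=1$. Only finitely many of the $\Phi_x$ are related to any one of them by such a gauge transformation.

Now let $\mathfrak g$ be a complex simple Lie algebra, and let $q$ be a root of unity of odd order $l$. Assume that $l$ is greater than the Coxeter number and prime to the determinant of the Cartan matrix, and also prime to $3$ in type $G_2$. Then $\B=u_q(\mathfrak g)$-mod is modular \cite{Ly} and not semisimple. Its groups $\Ext^n_\B(I,I)$ vanish for odd $n$, by Ginzburg and Kumar \cite{GK}. So all our results apply.

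\begin{Theorem}\label{thm:uq}
For $\mathfrak g$ and $q$ as above, the following hold.
\begin{enumerate}
\item $H^3_{DY}(u_q(\mathfrak g)\text{-}\mathrm{mod})\neq0$.
\item Every class in this group is tangent to an algebraic curve of associators.
\item All associators in a Zariski neighbourhood of $\Phi=1$ define tensor categories equivalent to $u_q(\mathfrak g)$-mod, although they form infinitely many gauge classes.
\item The algebra $u_q(\mathfrak g)$ has a $\Z$-grading, compatible with the tensor product functor, in which the logarithm of the unipotent part of the ribbon element is homogeneous of positive degree.
\end{enumerate}
\end{Theorem}
\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:smooth} with Corollary~\ref{cor:grading}, for $\Lambda=u_q(\mathfrak g)$.
\end{proof}

\begin{Remark}
For $\mathfrak g=\mathfrak{sl}_2$ and $q^3=1$, the group in (1) is one-dimensional \cite{FGS1}. It is therefore spanned by the tangent to our curve, which explains the class found there and integrates it. Gradings on blocks of $u_q(\mathfrak g)$ are known from \cite{AJS}. The point of (4) is the compatibility with the tensor product and with the ribbon element.
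\end{Remark}

\end{document}
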